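# A short proof of Pinchover's compactness theorem for weighted Green operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W>0$ be a semismall perturbation of a subcritical elliptic operator and of its adjoint. Pinchover proved that the weighted Green operators are compact on a natural scale of $L^p$ spaces, $1\le p\le\infty$, with $p$-independent spectrum. We derive the full theorem from the definition of semismallness, using only classical elliptic theory and the Riesz–Schauder theory. No interpolation theorem and no perturbation theory of positive solutions is needed.

## 1. The theorem

Let $\Omega$ be a domain in $\mathbb R^d$, or a noncompact connected $C^2$ Riemannian manifold of dimension $d$. Let $\nu$ be a measure with a positive, locally Hölder density, and let
$$Lu=-\operatorname{div}(A\nabla u+u\tilde b)+b\cdot\nabla u+Vu .$$
The divergence and the formal adjoint $L^*$ are taken with respect to $\nu$. The coefficients are real, and $A$ is symmetric, locally Hölder and locally uniformly elliptic. Fix a weight $W>0$. We assume $b,\tilde b\in L^q_{\rm loc}$ and $V,W\in L^{q/2}_{\rm loc}$ for some $q>d$ (with $q\ge2$ if $d=1$). These regularity assumptions enter only through the classical facts listed in Section 3.

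Put $L_\lambda=L-\lambda W$, $d\rho=W\,d\nu$, and
$$\lambda_0=\sup\{\lambda: L_\lambda u=0\text{ has a positive solution in }\Omega\}.$$
For $\lambda\le\lambda_0$, the operator $L_\lambda$ is *subcritical* if it has a minimal positive Green function $G_\lambda$, and *critical* otherwise. A critical operator has a unique positive solution up to a constant factor, its *ground state*. In the subcritical case the weighted Green operators are
$$R_\lambda f(x)=\int G_\lambda(x,y)f(y)\,d\rho(y),\qquad \tilde R_\lambda f(y)=\int G_\lambda(x,y)f(x)\,d\rho(x).$$
We write $G=G_0$, $R=R_0$ and $\tilde R=\tilde R_0$.

Fix an exhaustion of $\Omega$ by smooth domains $\Omega_1\Subset\Omega_2\Subset\cdots$ and a point $x_0\in\Omega_1$. Put $U_j=\Omega\setminus\overline{\Omega_j}$. Following Murata [Mu], $W$ is a *semismall perturbation of $L^*$* if
$$\lim_{j\to\infty}\ \sup_{x\in U_j}\ \frac1{G(x,x_0)}\int_{U_j}G(x,y)\,G(y,x_0)\,d\rho(y)=0. \tag{1}$$
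It is a *semismall perturbation of $L$* if (1) holds for the transposed kernel.

Given positive functions $\phi,\tilde\phi$, put $dm=\phi\tilde\phi\,d\rho$. For $1\le p\le\infty$, define spaces $X_p$ and $\tilde X_p$ by the norms
$$\|f\|_{X_p}=\|f/\phi\|_{L^p(m)},\qquad \|f\|_{\tilde X_p}=\|f/\tilde\phi\|_{L^p(m)}.$$
These are the spaces $L^p(\phi_p)$ and $L^p(\tilde\phi_p)$ of [P]. Spectra are taken over $\mathbb C$.

**Theorem** (Pinchover [P, Theorems 6.1 and 6.4]). *Let $L$ be subcritical, and let $W>0$ be a semismall perturbation of $L$ and of $L^*$. Then $\lambda_0>0$, the operators $L_{\lambda_0}$ and $L^*_{\lambda_0}$ are critical, and their ground states $\phi,\tilde\phi$ satisfy $m(\Omega)<\infty$. For all $\lambda<\lambda_0$ and $1\le p\le\infty$:*

*(a) $R_\lambda$ is compact on $X_p$, with norm $(\lambda_0-\lambda)^{-1}$.*

*(b) Its spectrum consists of $0$ and at most a sequence of nonzero eigenvalues of finite multiplicity, which can accumulate only at $0$. The spectrum is independent of $p$ and equals that of $\tilde R_\lambda$ on $\tilde X_p$. The generalized eigenspace of each nonzero eigenvalue is also independent of $p$.*

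*(c) Up to a constant factor, $\phi$ is the only nonnegative eigenfunction of $R_\lambda$ in $X_p$. Its eigenvalue $(\lambda_0-\lambda)^{-1}$ is algebraically simple.*

*The same statements hold for $\tilde R_\lambda$, $\tilde X_p$ and $\tilde\phi$.*

## 2. Previous work and what is new

The only proof of the theorem that I know is in [P]. Ganguly and Pinchover [GP] later restate the result and refer to that proof. It rests on four ingredients.

1. Results on positive solutions: the criticality of $L_{\lambda_0}$, the comparability of $\phi$ with each $G_\lambda(\cdot,x_0)$ near infinity [Mu], and the invariance of ground states [P90].
2. Compactness for $p=\infty$, from [P99]. This uses item 1, minimal growth, and a representation formula for the Dirichlet problem in exterior domains.
3. Stein's weighted interpolation theorem [St] (or a weighted Schur test), and Cwikel's theorem on interpolation of compact operators [Cw].
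4. For (c), the study of principal eigenfunctions in [P, Section 4], which uses a non-invariance criterion from [P95].

**What is new is the proof, which quotes none of these results.** There are two main changes.

* *Compactness comes first.* We prove it for $R$ alone, in a weighted sup norm that does not involve the ground state. In that norm, (1) says that $R$ is a limit of compact operators. The facts needed from item 1 then follow by the Perron–Frobenius argument for matrices. Other values of $\lambda$ require only the resolvent identity.
* *Jensen's inequality replaces both interpolation theorems.* For the normalized operator $T$, the pointwise bound $|Tf|^p\le T(|f|^p)$ gives boundedness on $L^p$. By dominated convergence it also turns compactness on $L^1$ into compactness on $L^p$.

Part (c) then takes a few lines. The proof also gives algebraic simplicity and the equality of generalized eigenspaces, which we have included in the statement. It does not need the convention in [P, Remark 4.1] that $L^1$ eigenfunctions have extra local integrability.

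The individual tools are classical. Lemma 1 is the domination principle of potential theory. Compactness of potential kernels with compact support is known in great generality; see Hansen [H, Proposition 4.1]. Proposition 3 follows Wielandt's argument [Wi], in the setting of the Krein–Rutman theorem. Compactness on intermediate $L^p$ spaces goes back to Krasnosel'skii [K], and our direct argument is close in spirit to Wu's use of uniform integrability [Wu]. From [P] we keep the ground state transform, the use of Schauder's theorem at $p=1$, and the comparison of spectra by inclusion and duality. Related results for symmetric Markov semigroups are in [D, Section 1.6] and [Ma].

## 3. Classical elliptic facts

Solutions and supersolutions are weak and continuous. We write $u\asymp v$ if $u/v$ is bounded above and below by positive constants.

The following facts hold for $L$ and $L^*$, which have the same $\lambda_0$. None involves any smallness of $W$. See [Sta] and [GT, Chapter 8] for the local theory, and [A] and [Pi, Chapter 4] for positive solutions and Green functions. Let $\lambda\le\lambda_0$.

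* **Interior estimates.** Positive solutions satisfy the local Harnack inequality. Solutions of $L_\lambda u=Wf$ satisfy interior Hölder and $W^{1,2}$ estimates in terms of local bounds for $|u|$ and $|f|$.
* **Maximum principle.** If $D\Subset\Omega$ is open, $u\in C(\overline D)$, $L_\lambda u\ge0$ in $D$ and $u\ge0$ on $\partial D$, then $u\ge0$ in $D$.
* **Green functions.** For bounded $f$, the problem $L_\lambda u=Wf$ in $\Omega_n$, $u=0$ on $\partial\Omega_n$, has a unique solution $R^{(n)}_\lambda f\in C(\overline{\Omega_n})$, given by a positive kernel. If $L_\lambda$ is subcritical, as it is for all $\lambda<\lambda_0$, these kernels increase to $G_\lambda$. In that case $G_\lambda(x,\cdot)$ solves $L_\lambda^*u=0$ away from $x$, and $R_\lambda f$ is locally bounded for bounded $f$ of compact support. The Green function of $L^*_\lambda$ is the transpose of $G_\lambda$.

Letting $n\to\infty$ gives three standard consequences for subcritical values of the parameter.

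**(G1)** If $f$ and $R_\lambda|f|$ are locally bounded, then $R_\lambda^{(n)}f\to R_\lambda f$ locally uniformly, and $L_\lambda R_\lambda f=Wf$. This follows from dominated convergence and the interior estimates.

**(G2)** If $u\ge0$, $f\ge0$ is locally bounded, and $L_\lambda u\ge Wf$, then $R_\lambda f\le u$. Indeed, $R^{(n)}_\lambda f\le u$ by the maximum principle.

**(G3)** If $\alpha<\beta$, then on nonnegative locally bounded functions
$$R_\beta=R_\alpha+(\beta-\alpha)R_\alpha R_\beta=R_\alpha+(\beta-\alpha)R_\beta R_\alpha .$$
This holds in $\Omega_n$ by uniqueness, and in $\Omega$ by monotone convergence.

## 4. Compactness in a sup norm, and the ground state

In this section $L$ is subcritical and (1) holds.

**Lemma 1.** *Let $v>0$ satisfy $Lv\ge0$ in $\Omega$. Let $f$ be real, bounded, and zero outside a compact set $K$. If $|Rf|\le v$ on $K$, then $|Rf|\le v$ on $\Omega$.*

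*Proof.* Let $t>1$. For large $n$, the functions $tv\pm R_0^{(n)}f$ are nonnegative on $K$ by (G1). They are also nonnegative on $\partial\Omega_n$, and they are supersolutions in $\Omega_n\setminus K$. So they are nonnegative in $\Omega_n$. Let $n\to\infty$, then $t\downarrow1$. ∎

Fix $0\le\chi\in C_c(\Omega_1)$ with $\chi\not\equiv0$, and put
$$h=R\chi .$$
Then $h>0$ and $Lh\ge0$. Let $B$ be the Banach space of Borel functions with $\|f\|_B=\sup|f|/h<\infty$.

**Proposition 2.** *$R$ is compact on $B$.*

*Proof.* It suffices to consider real functions. For $x\notin\Omega_1$, Harnack's inequality for $G(x,\cdot)$ in $\Omega_1$ gives $h(x)\asymp G(x,x_0)$. So by (1), for large $j$,
$$R(1_{U_j}h)\le\varepsilon_jh\quad\text{on }U_j,\qquad\text{where }\varepsilon_j\to0. \tag{2}$$
Apply Lemma 1 to $f=1_Kh$ and $v=\varepsilon_jh$, with compact sets $K$ increasing to $U_j$. It shows that (2) holds on all of $\Omega$. Hence $f\mapsto R(1_{U_j}f)$ has norm at most $\varepsilon_j$ on $B$.

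It remains to show that $Sf=R(1_Kf)$ defines a compact operator when $K=\overline{\Omega_j}$. By Lemma 1,
$$\|Sf\|_B=\max_K|Sf|/h. \tag{3}$$
For $\|f\|_B\le1$, the functions $Sf$ are dominated by the continuous function $Sh$ and solve $L(Sf)=W1_Kf$. By the Hölder estimate they are equicontinuous on $K$. The Arzelà–Ascoli theorem and (3) show that $S$ is compact. ∎

**Proposition 3.** *We have $\lambda_0>0$, the operator $L_{\lambda_0}$ is critical, and its ground state satisfies $\phi\asymp h$ and $\lambda_0R\phi=\phi$.*

*Proof.* Let $w\ge0$ be continuous and not identically zero, with $Rw$ locally bounded. Then $Rw$ is a positive supersolution by (G1). Lemma 1, with $f=\chi$ and $v$ a large multiple of $Rw$, gives
$$Rw\ge\delta h\quad\text{for some }\delta>0. \tag{4}$$

*A positive eigenfunction.* Let $r$ be the spectral radius of $R$ on $B$. If $Rv\ge tv$ for some positive $v\in B$ and $t>0$, then iteration gives $r\ge t$. In particular $r>0$, by (4) with $w=h$.

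By compactness there is a nonzero $f\in B$ with $Rf=zf$ and $|z|=r$. The function $\psi=|f|$ is continuous by (G1), and $w=R\psi-r\psi\ge0$. If $w\not\equiv0$, then (4) gives $Rw\ge\delta'R\psi$ for some $\delta'>0$, because $R\psi\in B$. This says that $R(R\psi)\ge(r+\delta')R\psi$, which is impossible. So $R\psi=r\psi$. By (4) and (G1), $\psi\asymp h$ and $L_{1/r}\psi=0$.

*It is the ground state.* Let $u>0$ satisfy $L_{1/r}u\ge0$. Put $c=\inf u/\psi$ and $w=u-c\psi\ge0$. By (G2), $Rw\le rw$. If $w\not\equiv0$, then (4) gives $\inf w/\psi>0$, contrary to the choice of $c$. So $u=c\psi$.

Thus $L_{1/r}$ has no positive supersolution that fails to be a solution. A positive solution of $L_\mu u=0$ with $\mu>1/r$ would be such a supersolution. So would $R_{1/r}\chi$, if $L_{1/r}$ were subcritical. Hence $\lambda_0=1/r$, and $L_{\lambda_0}$ is critical with ground state $\psi$. ∎

## 5. From $L^\infty$ to every $L^p$

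**Lemma 4.** *Let $m$ be a probability measure, let $k>0$ be a measurable kernel, and put*
$$Tf(x)=\int k(x,y)f(y)\,dm(y),\qquad \tilde Tf(y)=\int k(x,y)f(x)\,dm(x).$$
*Suppose that $T1=\tilde T1=1$, and that $T$ and $\tilde T$ are compact on $L^\infty(m)$. Then, for $1\le p\le\infty$:*

*(a) $T$ is compact on $L^p(m)$, with norm $1$.*

*(b) For $z\ne0$ and $\ell\ge1$, the kernel $N_p$ of $(z-T)^\ell$ in $L^p$ is independent of $p$. It has the same finite dimension as the kernel $\tilde N_p$ of $(z-\tilde T)^\ell$.*

*(c) The nonnegative eigenfunctions of $T$ in $L^p$ are constant, and the eigenvalue $1$ is algebraically simple.*

*Proof.* The hypotheses are symmetric, so what we prove for $T$ also holds for $\tilde T$.

(a) For $p<\infty$, $f\in L^p$ and $g\in L^1$, Jensen's inequality and Fubini's theorem give
$$|Tf|^p\le T(|f|^p),\qquad \int Tg\,dm=\int g\,dm. \tag{5}$$
Together with $T1=1$, this shows that $T$ has norm $1$ on every $L^p$. The adjoint of $T$ on $L^1$ is $\tilde T$ on $L^\infty$. An operator is compact if and only if its adjoint is (Schauder's theorem), so $T$ is compact on $L^1$.

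Let $1<p<\infty$ and let $(f_n)$ be bounded in $L^p$. Both $(f_n)$ and $(|f_n|^p)$ are bounded in $L^1$. So, along a subsequence, both $Tf_n$ and $T(|f_n|^p)$ converge in $L^1$. Along a further subsequence, $Tf_n$ converges almost everywhere and $T(|f_n|^p)\le F$ for a single $F\in L^1$. By (5), $|Tf_n|^p\le F$. Hence $Tf_n$ converges in $L^p$ by dominated convergence.

(b) Since $m$ is finite, $N_\infty\subset N_p\subset N_1$, and likewise for $\tilde N_p$. The operator $(z-T)^\ell$ is $z^\ell I$ plus a compact operator. By the Fredholm alternative, its kernel and the kernel of its adjoint have the same finite dimension. Therefore
$$\dim N_1=\dim\tilde N_\infty\le\dim\tilde N_1=\dim N_\infty\le\dim N_1<\infty .$$
So all these dimensions agree, and all the inclusions are equalities.

(c) If $Tf=zf$ with $f\ge0$ and $f\ne0$, integrating gives $z=1$. Now let $f\in L^1$ be real with $Tf=f$, and put $g=f-\int f\,dm$. If $g\ne0$, then $g$ takes both signs on sets of positive measure. Since $k>0$, we get $|g|=|Tg|<T|g|$ almost everywhere, contradicting (5). So all fixed points of $T$ are constant. Finally, $(I-T)f=1$ has no solution, because the left side has integral zero. Hence the eigenvalue $1$ is algebraically simple. ∎

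## 6. Proof of the theorem

Apply Section 4 to both $L$ and $L^*$. This gives $\lambda_0>0$, criticality, and ground states with $\lambda_0R\phi=\phi$ and $\lambda_0\tilde R\tilde\phi=\tilde\phi$. Since $\phi\le CR\chi$,
$$m(\Omega)\le C\int(R\chi)\,\tilde\phi\,d\rho=C\int\chi\,\tilde R\tilde\phi\,d\rho=\frac C{\lambda_0}\int\chi\tilde\phi\,d\rho<\infty .$$
Normalize so that $m(\Omega)=1$. Since $\phi\asymp h$, the space $X_\infty$ is $B$ modulo null functions, with an equivalent norm. So $R$ is compact on $X_\infty$.

Let $\lambda<\lambda_0$. By (G2), $(\lambda_0-\lambda)R_\lambda\phi\le\phi$, so $R_\lambda$ is bounded on $X_\infty$. By (G3),
$$R_\lambda=(I+\lambda R_\lambda)R .$$
Hence $R_\lambda$ is compact on $X_\infty$. Applying this identity to $\phi$ gives $(\lambda_0-\lambda)R_\lambda\phi=\phi$. The same holds for $\tilde R_\lambda$, $\tilde X_\infty$ and $\tilde\phi$.

Now take
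$$k(x,y)=(\lambda_0-\lambda)\frac{G_\lambda(x,y)}{\phi(x)\tilde\phi(y)}, \tag{6}$$
so that
$$Tf=(\lambda_0-\lambda)\,\phi^{-1}R_\lambda(\phi f),\qquad \tilde Tf=(\lambda_0-\lambda)\,\tilde\phi^{-1}\tilde R_\lambda(\tilde\phi f).$$
We have just verified the hypotheses of Lemma 4. Multiplication by $\phi$ is an isometry of $L^p(m)$ onto $X_p$ that carries $T$ to $(\lambda_0-\lambda)R_\lambda$, and similarly for $\tilde T$.

Parts (a) and (c) of the theorem are therefore parts (a) and (c) of Lemma 4. The spectrum of a compact operator on an infinite-dimensional space consists of $0$ and nonzero eigenvalues of finite multiplicity, which can accumulate only at $0$. So part (b) follows from Lemma 4(b). ∎

**Remark (the boundedness theorem).** The same computation proves [P, Theorem 3.1], which assumes no semismallness. Let $\lambda<\mu\le\lambda_0$, and let $\phi,\tilde\phi$ be any positive solutions of $L_\mu u=0$ and $L^*_\mu u=0$. Define $k$ by (6) with $\mu$ in place of $\lambda_0$.

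By (G2), $T1\le1$ and $\tilde T1\le1$. Hölder's inequality still gives $|Tf|^p\le T(|f|^p)$, and $\int Tg\,dm\le\int g\,dm$ for $g\ge0$. Hence $R_\lambda$ on $X_p$ and $\tilde R_\lambda$ on $\tilde X_p$ have norm at most $(\mu-\lambda)^{-1}$ for $1\le p\le\infty$. They improve positivity because $k>0$, and they are dual to each other by Fubini's theorem. The bound for $R_\lambda$ is attained at $\phi$ whenever $T1=1$ and $1\in L^p(m)$.
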